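\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\StSub}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}

\title{Critical regularity of nilpotent groups in dimension one:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
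Escayola and Kleptsyn expressed the critical regularity of a finitely generated torsion-free nilpotent group, acting on the closed interval, the half-open interval or the circle, through the growth of certain Schreier graphs. We give a short proof of their theorem, including the fact that the critical value is not attained. The upper bound follows from an isoperimetric inequality, applied to the level sets of the relative displacement of a central element. The lower bound follows from a smooth action of the affine group on the closed interval.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History of the question}

How smooth can a faithful action of a nilpotent group on an interval be? By a theorem of J.~Plante and W.~Thurston~\cite{PT}, only the abelian ones act faithfully on $[0,1]$ in class $C^2$. On the other hand, B.~Farb and J.~Franks~\cite{FF} embedded every finitely generated torsion-free nilpotent group in $\mathrm{Diff}^1_+([0,1])$, and K.~Parkhe~\cite{Pa} obtained H\"older derivatives, with an exponent governed by the growth of the group.

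The first sharp thresholds between $C^1$ and $C^2$ were found for abelian groups by B.~Deroin, V.~Kleptsyn and A.~Navas~\cite{DKN}, who combined random paths with a generalized Kopell lemma. Their method was extended to the Farb--Franks actions in~\cite{CJN}, to the unitriangular group $N_4$ in~\cite{JNR}, and to metabelian groups in~\cite{ER}. The critical exponent itself was first treated by Navas~\cite{Na}. The matching examples were built with the interval maps of T.~Tsuboi~\cite{Ts}.

The general case was settled by M.~Escayola and V.~Kleptsyn~\cite{EK}. The critical regularity is $1+1/D$, where the integer $D$ is a minimax of growth degrees of Schreier graphs. It is the same for $[0,1]$, $(0,1]$ and $\Sc$, and it is not attained.

\subsection{Description of results}

The theorems stated below are those of~\cite{EK}. Our contribution is their proof, which uses no result of that paper and differs from it in three places.

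\emph{Upper bound.} In~\cite{EK}, a random process produces a path to which the generalized Kopell lemma applies. The half-open interval and the critical exponent then each need a further argument. We use no random paths and no Kopell lemma, and we estimate neither long compositions nor derivatives of iterates. To each support interval of a central element $c$ we attach one number, the largest displacement of $c$ divided by the length of the interval. In class $C^{1+1/d}$, isoperimetry forces the level sets of this function to grow faster than exponentially, which the total length forbids. This single argument works at the critical exponent on all three manifolds.

\emph{Lower bound.} In~\cite{EK}, each support interval is cut into infinitely many pieces carrying Tsuboi maps, and the H\"older constants are estimated in several regimes. We do not subdivide. On a whole support interval, a generator acts by a rescaled element of one smooth action of the affine group on $[0,1]$. The H\"older estimate reduces to the fact that a smooth function is locally Lipschitz.

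\emph{Algebra.} The growth formula follows from two lower bounds whose product already matches the Bass--Guivarc'h formula. The transfer homomorphism replaces the separate analysis of stabilizers on the circle.

Several ideas are borrowed. From~\cite{EK} we keep the reduction to one central element, the coset count in Section~\ref{s:growth}, the right-moving word in Lemma~\ref{l:iso}, the use of Osin's theorem to bound a cocycle, and the concatenation of actions. We also keep their interval lengths (see also~\cite{Pa,KMST}). The proof of Lemma~\ref{l:iso} adapts that of T.~Coulhon and L.~Saloff-Coste~\cite{CS}, and its combination with the coarea formula is the usual route to Sobolev inequalities. Comparing displacements of commuting maps by the mean value theorem is a familiar device; see for instance~\cite{Bo}. The action in Lemma~\ref{l:affine} is a ramified lift of the kind studied by L.~Burslem and A.~Wilkinson~\cite{BW}, and for $N=1$, $b=0$ it gives essentially the equivariant family of J.-C.~Yoccoz~\cite{Yo}.

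\subsection{Plan of the paper}

Section~\ref{s:prelim} fixes notation and lists the results that we quote, and Section~\ref{s:main} contains the statements. The growth formula, the upper bound and the lower bound are proved in Sections~\ref{s:growth}, \ref{s:upper} and~\ref{s:lower}. They are assembled in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Critical regularity}

Throughout, $M$ is one of $[0,1]$, $(0,1]$, $\Sc$, and all actions preserve orientation. For $0<\alpha\le 1$, a $C^1$ diffeomorphism is \emph{of class $C^{1+\alpha}$} if its derivative is $\alpha$-H\"older on every compact subset of $M$. For $\alpha=1$ this is weaker than $C^2$.

\begin{definition}
The \emph{critical regularity} of a class of actions is the supremum of those $r$ for which the class contains an action by $C^r$ diffeomorphisms. For the class of faithful actions of $G$ on $M$ it is denoted by $\Crit_M(G)$.
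\end{definition}

A \emph{support interval} of a homeomorphism $c$ is a connected component of $M\setminus\Fix(c)$; on the circle we require $\Fix(c)\neq\emptyset$. For us these intervals are open. Homeomorphisms commuting with $c$ permute them.

We set $1/0=\infty$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Nilpotent groups}

Let $G$ be a finitely generated nilpotent group, with lower central series $G=G_1\ge G_2\ge\dots\ge G_{m+1}=\{e\}$. Fix a finite symmetric generating set $S\ni e$. Write $|g|$ for the word length and $B_n=S^n$ for the ball of radius $n$. Put
\[
V_j=(G_j/G_{j+1})\otimes\Q,
\]
and let $\pi_j:G_j\to V_j$ be the natural homomorphism. It is invariant under conjugation by $G$.

We use freely the following textbook facts. The group $G$ is amenable, its subgroups are finitely generated, and each nontrivial normal subgroup meets the center $Z(G)$ nontrivially. One has $[G_i,G_j]\le G_{i+j}$. The $j$-fold commutator induces a multilinear map $(G/G_2)^j\to G_j/G_{j+1}$ whose image generates. We also quote three results.

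\begin{itemize}
\item \emph{Bass--Guivarc'h formula}~\cite{Ba,Gu}: $\#B_n\asymp n^{\sum_j j\dim V_j}$.
\item \emph{Polynomial distortion}~\cite[Theorem~2.2]{Os}: for a subgroup $K\le G$ with its own word length $|\cdot|_K$, there are $C$ and $r$ such that $|k|_K\le C|k|^r$ for all $k\in K$.
\item \emph{Hall--Petresco identity}~\cite[Appendix~A]{DDMS}: for elements $x,y$ of any group there are elements $z_i$, $i\ge2$, with $z_i$ in the $i$-th term of the lower central series of $\langle x,y\rangle$, such that
\[
x^ny^n=(xy)^n\,z_2^{\binom n2}z_3^{\binom n3}\cdots z_n^{\binom nn}\qquad\text{for all }n\ge1.
\]
\end{itemize}

\subsection{Stabilizer subgroups and Schreier graphs}

For a subgroup $K\le G$, the Schreier graph has vertex set $G/K$, base point $v_0=K$, and an edge $(v,s)$ from $v$ to $sv$ for each $s\in S$. Its \emph{growth degree} is
\[
\gr(G/K)=\lim_{n\to\infty}\frac{\log\#(B_nv_0)}{\log n}.
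\]
The existence of the limit is part of Theorem~\ref{t:growth}.

In each coset $v$ choose a shortest element $h_v$, and put $\|v\|=|h_v|$. A homomorphism $\chi:K\to\Z$ then defines
\begin{equation}\label{eq:beta}
\beta(g,v)=\chi(h_{gv}^{-1}\,g\,h_v),\qquad\text{which satisfies}\qquad \beta(g'g,v)=\beta(g',gv)+\beta(g,v).
\end{equation}
If $z\in K$ is central in $G$, then $zv=v$ and $\beta(z,v)=\chi(z)$ for all $v$.

\begin{definition}[\cite{EK}]\label{d:stab}
Let $c\in Z(G)\setminus\{e\}$. A subgroup $K\ni c$ is a \emph{stabilizer subgroup} of $c$ if
\begin{enumerate}
\item there is a homomorphism $\chi:K\to\Z$ with $\chi(c)\ne0$;
\item there is a chain $G=K_0\triangleright K_1\triangleright\dots\triangleright K_n=K$, $n\ge0$, with every $K_i/K_{i+1}\simeq\Z$.
\end{enumerate}
The set of these subgroups is denoted by $\StSub(G,c)$.
\end{definition}

In~\cite{EK} the first condition is phrased, equivalently, in terms of the kernel of $\chi$.

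\section{Main results}\label{s:main}

Except in Theorem~\ref{t:growth} and its proof, the finitely generated nilpotent group $G$ is from now on torsion-free. For $c\in Z(G)\setminus\{e\}$ put
\[
d(c)=\min_{K\in\StSub(G,c)}\gr(G/K).
\]
The set $\StSub(G,c)$ is nonempty by Lemma~\ref{l:enlarge} below, applied to $\langle c\rangle$.

\subsection{Actions associated to a central element}

The two bounds are as follows. In both, $c\in Z(G)\setminus\{e\}$.

\begin{prop}\label{p:upper}
Let $G$ act on $M$, and let $I$ be a support interval of $c$. If $d=\gr(G/\Stab(I))\ge1$, then the action is not of class $C^{1+1/d}$.
\end{prop}

\begin{prop}\label{p:lower}
Let $K\in\StSub(G,c)$, and let $0<\alpha<1$ satisfy $\alpha\cdot\gr(G/K)<1$. Then $G$ has a $C^{1+\alpha}$ action on $[0,1]$, with all derivatives $Dg$ equal to $1$ at both endpoints, in which $c$ has a support interval with stabilizer $K$.
\end{prop}

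\begin{thmx}\label{t:central}
The class of actions of $G$ on $M$ in which $c$ has infinite order has critical regularity $1+1/d(c)$. For $M=[0,1]$, the value is the same if one requires derivative $1$ at the endpoints. If $d(c)\ge1$, no action in the class is $C^{1+1/d(c)}$.
\end{thmx}

\subsection{Faithful actions}

\begin{thmx}[Critical regularity]\label{t:main}
Let $G$ be a finitely generated torsion-free non-abelian nilpotent group, and let
\[
D=\max_{c\in Z(G)\setminus\{e\}}\ \min_{K\in\StSub(G,c)}\gr(G/K).
\]
Then $D$ is a positive integer, and
\[
\Crit_{[0,1]}(G)=\Crit_{(0,1]}(G)=\Crit_{\Sc}(G)=1+\frac1D.
\]
No faithful action of $G$ on any of these manifolds is of class $C^{1+1/D}$.
\end{thmx}

\subsection{Growth of Schreier graphs}

For $K\le G$, let $U_j(K)\subset V_j$ be the linear span of $\pi_j(K\cap G_j)$.

\begin{thmx}\label{t:growth}
Let $K$ be any subgroup of a finitely generated nilpotent group $G$. Then $\#(B_nv_0)\asymp n^{d}$ and $\#(K\cap B_n)\asymp n^{d'}$, where
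\[
d=\sum_j j\dim\bigl(V_j/U_j(K)\bigr),\qquad d'=\sum_j j\dim U_j(K).
\]
\end{thmx}

In particular, $\gr(G/K)=d$ is an integer, bounded independently of $K$. It vanishes exactly when $K$ has finite index.

\section{Proof of Theorem~\ref{t:growth}}\label{s:growth}

The first lemma is classical (see~\cite{Gu,Os}), but we include a proof.

\begin{lemma}\label{l:power}
If $g\in G_j$, then $|g^n|=O(n^{1/j})$.
\end{lemma}

\begin{proof}
The free nilpotent group of class $m$ on $S$ maps onto $G$, term by term of the lower central series and without increasing lengths. So we may assume that $G$ is free nilpotent, with lengths measured in its free generators. Let $\sigma$ be the endomorphism that squares each free generator. Then $|\sigma(x)|\le2|x|$, and by multilinearity $\sigma$ acts on $G_j/G_{j+1}$ as multiplication by $q=2^j$.

We use downward induction on $j$, the case $j>m$ being trivial. Write $g^q=\sigma(g)h$ with $h\in G_{j+1}$, and apply the Hall--Petresco identity to $x=\sigma(g)$, $y=h$. Since $[x,y]\in G_{2j+1}$ and $x,y\in G_j$, we have $z_i\in G_{ij+1}$. By induction,
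\[
|g^{qn}|\le|\sigma(g^n)|+|h^n|+\sum_{i=2}^m\Bigl|z_i^{\binom ni}\Bigr|\le2|g^n|+Cn^\theta,\qquad\theta=\frac m{mj+1}<\frac1j.
\]
Put $\lambda_k=\max_{0\le n\le q^k}|g^n|$. Division by $q$ with remainder gives $\lambda_{k+1}\le2\lambda_k+Cq^{k\theta}$. As $q^\theta<2$, the sequence $\lambda_k/2^k$ is bounded, which is the claim.
\end{proof}

\begin{lemma}\label{l:box}
Let $H\le G$. For each $j$, let $f_{j,1},\dots,f_{j,r_j}\in G_j$ have linearly independent images in $V_j/U_j(H)$. Let $P_n$ be the set of products
\[
p=p_1p_2\cdots p_m,\qquad p_j=f_{j,1}^{a_{j,1}}\cdots f_{j,r_j}^{a_{j,r_j}},\qquad 0\le a_{j,i}<n^j.
\]
Then $P_n\subset B_{Cn}$, and $\#(P_nv)=\#P_n=n^{\sum_j jr_j}$ for every $v\in G/H$.
\end{lemma}

\begin{proof}
The inclusion follows from Lemma~\ref{l:power}. Let $p,p'$ come from different exponents, and let $j$ be the first level at which the exponents differ. Then $p^{-1}p'\in G_j$, and
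\[
\pi_j(p^{-1}p')=\sum_i(a'_{j,i}-a_{j,i})\,\pi_j(f_{j,i})\notin U_j(H).
\]
Since $\pi_j$ is conjugation invariant, $p^{-1}p'$ lies in no conjugate of $H$. Hence $pv\ne p'v$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
We apply Lemma~\ref{l:box} twice. First take $H=K$, with the $f_{j,i}$ giving a basis of $V_j/U_j(K)$. Then take $H=\{e\}$, with $f_{j,i}\in K\cap G_j$ giving a basis of $U_j(K)$. We obtain
\[
\#(B_nv_0)\ge n^d/C,\qquad\#(K\cap B_n)\ge n^{d'}/C.
\]
The products $h_vk$ with $v\in B_nv_0$ and $k\in K\cap B_n$ are distinct elements of $B_{2n}$. By the Bass--Guivarc'h formula,
\[
\#(B_nv_0)\cdot\#(K\cap B_n)\le\#B_{2n}\le Cn^{d+d'}.
\]
So both lower bounds are sharp up to a constant.
\end{proof}

\section{Upper bound: proof of Proposition~\ref{p:upper}}\label{s:upper}

\subsection{An isoperimetric inequality}

\begin{lemma}\label{l:iso}
Let $X=G/K$ have growth degree $d\ge1$. Let $Y$ be either $X$, or the set $\{v\in X: v\ge v_0\}$ for a $G$-invariant total order on $X$. Then there is $\kappa>0$ such that, for every finite nonempty $A\subset Y$, the boundary
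\[
\partial A=\{(v,s)\in A\times S:\ sv\in Y\setminus A\}
\]
satisfies $\#\partial A\ge\kappa\,(\#A)^{1-1/d}$.
\end{lemma}

\begin{proof}
Let $n=\lceil(2\#A)^{1/d}\rceil$. Take the set $P_n$ from the first application of Lemma~\ref{l:box} above. It has $n^d$ elements and lies in $B_R$ for an integer $R\le Cn$.

We first find a word $w$ of length at most $R$ such that a path which starts in $Y$, follows $w$, and then makes at most $R$ arbitrary steps, stays in $Y$. If $Y=X$, take the empty word. Otherwise choose $s_1,\dots,s_R\in S$ successively so that $v_i=s_iv_{i-1}$ is the largest point of $Sv_{i-1}$, and put $w=s_R\cdots s_1$. By induction, $v_i=\max(B_iv_0)$. For $v\ge v_0$ and $h\in B_R$ we then have, as required,
\[
s_i\cdots s_1v\ge v_i\ge v_0,\qquad hwv\ge hv_R\ge h(h^{-1}v_0)=v_0.
\]

For each $v\in A$, the $n^d\ge2\#A$ points $pwv$, $p\in P_n$, are distinct, so at least half of them are outside $A$. Hence there is one $p$ with $pwv\notin A$ for at least half of the points $v\in A$. From each such $v$, follow $w$ and then a shortest word for $p$. This path stays in $Y$ and leaves $A$, so one of its at most $2R$ steps is an edge of $\partial A$. At any given step, paths with different starting points use different edges. Therefore $\#A/2\le2R\cdot\#\partial A$, and $R\le C(\#A)^{1/d}$ gives the result.
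\end{proof}

\subsection{Level sets of the displacement}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Suppose that the action is $C^{1+\alpha}$ with $\alpha=1/d$. The orbit of $I$ consists of disjoint support intervals $I_v$ of $c$, indexed by the infinite set $X=G/\Stab(I)$. Each $I_v$ has two distinct endpoints in $M$, both fixed by $c$. Indeed, a support interval adjacent to the open end of $(0,1]$, or equal to the circle minus a point, would be $G$-invariant.

If $M=\Sc$, let $Y=X$. Otherwise order $X$ from left to right and let $Y=\{v\ge v_0\}$. In both cases the intervals $I_v$, $v\in Y$, lie in a compact subset of $M$. On that subset $Dc$ and the functions $\log Ds$, $s\in S$, are $\alpha$-H\"older. Define
\[
\ell_v=|I_v|,\qquad\delta_v=\frac1{\ell_v}\max_{x\in I_v}|c(x)-x|>0,\qquad u(v)=-\log_2\delta_v,
\]
where the displacement is measured inside $I_v$. For $v\in Y$ and $s\in S$ we have
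\begin{equation}\label{eq:two}
\delta_v\le C\ell_v^\alpha,\qquad|u(sv)-u(v)|\le C\ell_v^\alpha.
\end{equation}
For the first bound, $c$ fixes the endpoints of $I_v$, so $Dc=1$ somewhere in $I_v$. Thus $|Dc-1|\le C\ell_v^\alpha$ on $I_v$, and we integrate from an endpoint. For the second, note that $c(sx)-sx=s(cx)-s(x)$. So, in passing from $I_v$ to $I_{sv}$, the largest displacement and the length are each multiplied by a factor between $\inf_{I_v}Ds$ and $\sup_{I_v}Ds$. The logarithms of these two numbers differ by at most $C\ell_v^\alpha$.

Let $A_t=\{v\in Y: u(v)\le t\}$. By~\eqref{eq:two}, $\ell_v\ge2^{-dt}/C$ for $v\in A_t$. Since $\sum_v\ell_v$ is finite and the sets $A_t$ exhaust $Y$,
\begin{equation}\label{eq:count}
\#A_t\le C\,2^{dt},\qquad\eps_t:=\sum_{v\in Y\setminus A_t}\ell_v\xrightarrow[t\to\infty]{}0.
\end{equation}

Take $t$ so large that $A_t\neq\emptyset$. For $\tau\in[t,t+1]$, the boundary $\partial A_\tau$ is contained in
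\[
E_t=\{(v,s)\in A_{t+1}\times S:\ sv\in Y\setminus A_t\}.
\]
An edge $(v,s)\in E_t$ belongs to $\partial A_\tau$ only if $u(v)\le\tau<u(sv)$. These $\tau$ form a set of length at most $C\ell_{sv}^\alpha$, by~\eqref{eq:two} applied to $sv$ and $s^{-1}$. Also, $\#E_t\le\#S\cdot\#A_{t+1}$, and each vertex occurs as $sv$ at most $\#S$ times. Lemma~\ref{l:iso} and H\"older's inequality now give
\[
\kappa\,(\#A_t)^{1-\alpha}\le\int_t^{t+1}\#\partial A_\tau\,d\tau\le C\sum_{(v,s)\in E_t}\ell_{sv}^\alpha\le C\,(\#A_{t+1})^{1-\alpha}\,\eps_t^\alpha.
\]
If $d=1$, this says $\kappa\le C\eps_t$, which contradicts $\eps_t\to0$. If $d\ge2$, it gives $\#A_{t+1}/\#A_t\to\infty$, which contradicts the exponential bound in~\eqref{eq:count}.
\end{proof}

\section{Lower bound: proof of Proposition~\ref{p:lower}}\label{s:lower}

\subsection{The affine group on the closed interval}

Given an integer $N\ge1$, fix an increasing $C^\infty$ diffeomorphism $\Phi:\R\to(0,1)$ with
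\[
\Phi(t)=|t|^{-1/N}\ \text{ near }-\infty,\qquad\Phi(t)=1-t^{-1/N}\ \text{ near }+\infty.
\]
For $a>0$ and $b\in\R$, put $\rho_{a,b}(y)=\Phi\bigl(a\,\Phi^{-1}(y)+b\bigr)$.

\begin{lemma}\label{l:affine}
Each $\rho_{a,b}$ extends to a $C^\infty$ diffeomorphism of $[0,1]$, with derivative $a^{-1/N}$ at both endpoints. For $(a,b)$ in a compact subset of $(0,\infty)\times\R$,
\[
\max_{[0,1]}|D\log D\rho_{a,b}|\le C\,(|a-1|+|b|).
\]
\end{lemma}

\begin{proof}
For small $y>0$, locally uniformly in $(a,b)$,
\[
\rho_{a,b}(y)=y\,(a-by^N)^{-1/N},\qquad1-\rho_{a,b}(1-y)=y\,(a+by^N)^{-1/N}.
\]
This gives the first claim, and shows that $\rho_{a,b}(y)$ is smooth in $(a,b,y)\in(0,\infty)\times\R\times[0,1]$. So $D\log D\rho_{a,b}(y)$ is smooth there too. It vanishes for $(a,b)=(1,0)$, and the estimate follows.
\end{proof}

\subsection{Construction of the action}

Let $\chi$ and $(K_i)$ be as in Definition~\ref{d:stab}, and let $X=G/K$. Order $X$ lexicographically. That is, for $gK\neq g'K$ take the largest $i$ with $g^{-1}g'\in K_i$, and declare $gK<g'K$ if the image of $g^{-1}g'$ in $K_i/K_{i+1}\simeq\Z$ is positive. This is a $G$-invariant total order.

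Let $\beta$ be the cocycle~\eqref{eq:beta}. For $s\in S$, the element $h_{sv}^{-1}sh_v\in K$ has length at most $2\|v\|+2$ in $G$. By polynomial distortion, there is an integer $N\ge1$ such that
\begin{equation}\label{eq:poly}
|\beta(s,v)|\le C\,(1+\|v\|)^{N-1}\qquad(s\in S,\ v\in X).
\end{equation}
We use this $N$ to define $\Phi$. Put
\[
\ell_v=(1+\|v\|)^{-1/\alpha}.
\]
With $d=\gr(G/K)<1/\alpha$, Theorem~\ref{t:growth} and a dyadic decomposition give $\sum_v\ell_v\le C\sum_{k\ge0}2^{k(d-1/\alpha)}<\infty$. Let $x_v=\sum_{w<v}\ell_w$ and $I_v=(x_v,x_v+\ell_v)$. These intervals are disjoint and ordered like $X$. Their union $\Omega$ has full measure in $J=[0,\sum_v\ell_v]$.

Parametrize $I_v$ by $\psi_v(t)=x_v+\ell_v\,\Phi(\ell_v^Nt)$, $t\in\R$, and set
\begin{equation}\label{eq:action}
g\bigl(\psi_v(t)\bigr)=\psi_{gv}\bigl(t+\beta(g,v)\bigr).
\end{equation}
By~\eqref{eq:beta}, this is an action by increasing bijections of the dense set $\Omega$. It therefore extends to an action on $J$ by homeomorphisms. In each parameter $t$, the element $c$ is the translation by $\chi(c)\ne0$. So $I_{v_0}$ is a support interval of $c$, and its stabilizer is $K$.

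\subsection{The H\"older estimate}

Fix $s\in S$ and $v\in X$, and write $w=sv$. Formula~\eqref{eq:action} reads
\[
s(x_v+\ell_vy)=x_w+\ell_w\,\rho_{a,b}(y),\qquad a=(\ell_w/\ell_v)^N,\quad b=\ell_w^N\,\beta(s,v).
\]
The numbers $\|v\|$ and $\|w\|$ differ by at most $1$. Together with~\eqref{eq:poly} and $\alpha<1$, this shows that $(a,b)$ stays in a fixed compact subset of $(0,\infty)\times\R$, and that
\[
|a-1|+|b|\le\frac C{1+\|v\|}=C\ell_v^\alpha.
\]
By Lemma~\ref{l:affine}, the restriction of $s$ to $\overline{I_v}$ has derivative $(\ell_w/\ell_v)\,a^{-1/N}=1$ at both endpoints, and the logarithm of its derivative is Lipschitz with constant $C\ell_v^{\alpha-1}$. As $\overline{I_v}$ has length $\ell_v$, this logarithm is $\alpha$-H\"older with a constant $C$ independent of $v$.

Let $F=\log Ds$ on $\Omega$ and $F=0$ on $J\setminus\Omega$. Then $F$ is $\alpha$-H\"older on $J$ with constant $2C$. Indeed, given two points not in the same $I_v$, move each one that lies in $\Omega$ towards the other, until it reaches an endpoint of its interval, where $F$ vanishes.

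Finally, $\Omega=s(\Omega)$ has full measure, so
\[
s(x)=\bigl|s(\Omega\cap[0,x])\bigr|=\int_0^x\exp F.
\]
Thus $s$ is a $C^{1+\alpha}$ diffeomorphism with derivative $1$ at the endpoints of $J$. The same follows for every element of $G$. Rescaling $J$ to $[0,1]$ proves Proposition~\ref{p:lower}.\qed

\section{Proofs of the main theorems}\label{s:proofs}

It remains to compare the stabilizers that occur in actions with those of Definition~\ref{d:stab}.

\begin{lemma}\label{l:enlarge}
Let $c\in Z(G)\setminus\{e\}$ and $z=c^k$, $k\ge1$. Let $K\ni z$ be a subgroup with a homomorphism $\chi:K\to\Z$ such that $\chi(z)\ne0$. Then $K$ is contained in some $L\in\StSub(G,c)$.
\end{lemma}

\begin{proof}
Suppose that $K$ has infinite index in $G$. Then $U_1(K)\ne V_1$. Otherwise multilinearity of commutators would give $U_j(K)=V_j$ for all $j$, and $G/K$ would be finite by Theorem~\ref{t:growth}. So some surjection $G\to\Z$ vanishes on $K$. Let $K_1$ be its kernel, and repeat the argument with $K_1$ in place of $G$. The Hirsch length drops at each step. We thus obtain a chain $G=K_0\triangleright\dots\triangleright K_n=L$ with quotients $\Z$ and with $[L:K]<\infty$. If $K$ has finite index to begin with, take $L=G$.

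The quotients are torsion-free and $c^k\in L$, so $c\in L$. By~\eqref{eq:beta}, the transfer
\[
\chi'(g)=\sum_{v\in L/K}\beta(g,v)
\]
is a homomorphism $L\to\Z$. It satisfies $k\chi'(c)=\chi'(z)=[L:K]\,\chi(z)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:central}]
An action on $[0,1]$ restricts to $(0,1]$. If it is $C^{1+\alpha}$ with derivative $1$ at the endpoints, gluing them gives a $C^{1+\alpha}$ action on $\Sc$. So for $d(c)\ge1$ the lower bounds follow from Proposition~\ref{p:lower}; note that an element with a support interval acts with infinite order. If $d(c)=0$, then $G\in\StSub(G,c)$. We then let $G$ act through $\chi$, by powers of a nontrivial $C^\infty$ diffeomorphism of $[0,1]$ that is infinitely tangent to the identity at the endpoints. All the critical regularities are infinite in this case.

Now let $d(c)\ge1$, and consider an action on $M$ in which $c$ has infinite order. Some power $z=c^k$, $k\geq 1$, has a support interval $I$. This is clear unless $M=\Sc$ and $c$ has irrational rotation number. In that case, $G$ preserves a probability measure by amenability, so the rotation number is a homomorphism on $G$. Then $c$ has infinite order in the finitely generated group $G/[G,G]$. This gives $G\in\StSub(G,c)$, contrary to $d(c)\ge1$.

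Let $K=\Stab(I)$. We use translation numbers, as in~\cite{Pl}. The amenable group $K$ preserves a probability measure on the circle $I/\langle z\rangle$, and this measure lifts to a $K$-invariant Radon measure on $I$. For $g\in K$, the signed measure of $[x,gx)$ does not depend on $x\in I$. It defines a homomorphism $K\to\R$ with value $\pm1$ at $z$. The image is a finitely generated free abelian group, so there is $\chi:K\to\Z$ with $\chi(z)\ne0$.

Lemma~\ref{l:enlarge} gives $L\in\StSub(G,c)$ containing $K$, whence
\[
d:=\gr(G/K)\ge\gr(G/L)\ge d(c).
\]
By Proposition~\ref{p:upper}, applied to $z$, the action is not $C^{1+1/d}$. A fortiori it is not $C^{1+1/d(c)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The numbers $d(c)$ are bounded integers, so their maximum $D$ is attained. The nontrivial normal subgroup $[G,G]$ contains a central element $c\ne e$. Every homomorphism $G\to\Z$ kills this element, so $G\notin\StSub(G,c)$. Thus all its stabilizer subgroups have infinite index, and $D\ge1$.

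In a faithful action every nontrivial central element has infinite order. Theorem~\ref{t:central}, for an element with $d(c)=D$, shows that the action is not $C^{1+1/D}$.

Conversely, let $0<\alpha<1/D$. For each $c\in Z(G)\setminus\{e\}$, Proposition~\ref{p:lower} gives a $C^{1+\alpha}$ action $\phi_c$ on $[0,1]$, with derivative $1$ at the endpoints, in which $c$ has infinite order. Choose $c_1,c_2,\dots$ successively, with $c_{i+1}$ a nontrivial element of
\[
Z(G)\cap\ker\phi_{c_1}\cap\dots\cap\ker\phi_{c_i}.
\]
The rank of this free abelian group drops at each step, so after finitely many steps the group is trivial. Place the chosen actions on adjacent intervals. The result is a $C^{1+\alpha}$ action on a compact interval, with derivative $1$ at the endpoints. Its kernel meets $Z(G)$ trivially, so it is faithful. Removing one endpoint, or gluing the two, gives faithful $C^{1+\alpha}$ actions on $(0,1]$ and on $\Sc$.
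\end{proof}

\section{Concluding remarks}

The proof of Proposition~\ref{p:upper} uses nilpotency only through Lemma~\ref{l:iso}. It therefore gives the following statement, for any real $d\ge1$. Let a finitely generated group act on $[0,1]$ or $\Sc$, and let $I$ be a support interval of a diffeomorphism $c$ commuting with the action. If the Schreier graph of the orbit of $I$ satisfies $\#\partial A\ge\kappa(\#A)^{1-1/d}$ for some $\kappa>0$ and all finite nonempty $A$, then $c$ and the generators cannot all be of class $C^{1+1/d}$.

On the open interval the argument breaks down, since neither half of an orbit need stay in a compact set. The formula is in fact false there, as the example of $N_4$ in~\cite[Section~8.1]{EK} shows.

\begin{thebibliography}{99}
\small

\bibitem{Ba} H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) 25 (1972), 603--614.

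\bibitem{Bo} C.~Bonatti, \emph{Un point fixe commun pour des diff\'eomorphismes commutants de $S^2$}, Ann. of Math. 129 (1989), 61--69.

\bibitem{BW} L.~Burslem, A.~Wilkinson, \emph{Global rigidity of solvable group actions on $S^1$}, Geom. Topol. 8 (2004), 877--924.

\bibitem{CJN} G.~Castro, E.~Jorquera, A.~Navas, \emph{Sharp regularity for certain nilpotent group actions on the interval}, Math. Ann. 359 (2014), 101--152.

\bibitem{CS} T.~Coulhon, L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{DKN} B.~Deroin, V.~Kleptsyn, A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007), 199--262.

\bibitem{DDMS} J.~Dixon, M.~du~Sautoy, A.~Mann, D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{EK} M.~Escayola, V.~Kleptsyn, \emph{Critical regularity of nilpotent groups acting on one-dimensional compact manifolds}, arXiv:2603.28185.

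\bibitem{ER} M.~Escayola, C.~Rivas, \emph{On the critical regularity of nilpotent groups acting on the interval: the metabelian case}, arXiv:2305.00342.

\bibitem{FF} B.~Farb, J.~Franks, \emph{Groups of homeomorphisms of one-manifolds III: nilpotent subgroups}, Ergodic Theory Dynam. Systems 23 (2003), 1467--1484.

\bibitem{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{JNR} E.~Jorquera, A.~Navas, C.~Rivas, \emph{On the sharp regularity for arbitrary actions of nilpotent groups on the interval: the case of $N_4$}, Ergodic Theory Dynam. Systems 38 (2018), 180--194.

\bibitem{KMST} S.-h.~Kim, N.~Matte Bon, M.~de~la~Salle, M.~Triestino, \emph{Subexponential growth and $C^1$ actions on one-manifolds}, arXiv:2410.02614.

\bibitem{Na} A.~Navas, \emph{On centralizers of interval diffeomorphisms in critical (intermediate) regularity}, J. Anal. Math. 121 (2013), 1--30.

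\bibitem{Os} D.~Osin, \emph{Subgroup distortions in nilpotent groups}, Comm. Algebra 29 (2001), 5439--5463.

\bibitem{Pa} K.~Parkhe, \emph{Nilpotent dynamics in dimension one: structure and smoothness}, Ergodic Theory Dynam. Systems 36 (2016), 2258--2272.

\bibitem{Pl} J.~Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975), 327--361.

\bibitem{PT} J.~Plante, W.~Thurston, \emph{Polynomial growth in holonomy groups of foliations}, Comment. Math. Helv. 51 (1976), 567--584.

\bibitem{Ts} T.~Tsuboi, \emph{Homological and dynamical study on certain groups of Lipschitz homeomorphisms of the circle}, J. Math. Soc. Japan 47 (1995), 1--30.

\bibitem{Yo} J.-C.~Yoccoz, \emph{Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle}, Ast\'erisque 231 (1995), 89--242.

\end{thebibliography}

\end{document}
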